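\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ep}{\varepsilon}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[Cohomology of Gelfand-Zeitlin fibres]{The Cohomology of the fibres of the complex Gelfand-Zeitlin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
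\subjclass[2020]{Primary 14L30, 14C30, 37J35, 17B08}

\begin{abstract}
Kostant and Wallach described the generic fibre of the Gelfand-Zeitlin system on $\fgl(n,\C)$, and Colarusso described the strongly regular part of an arbitrary fibre. We determine the compactly supported rational cohomology of every entire fibre, with its mixed Hodge structure, for both $\fgl(n,\C)$ and $\fso(n,\C)$. Each cohomology group is pure of the smallest possible weight, and the Betti numbers are coefficients of explicit rational functions. We obtain purity from a general theorem on degenerations of algebraic tori. It also applies to the Gelfand-Zeitlin system on each adjoint orbit and to smooth Coulomb branches.
\end{abstract}
\maketitle

\section{Introduction}

Let $\fg$ be the complex Lie algebra $\fgl(n)$, or the Lie algebra $\fso(n)$ of skew-symmetric matrices. For $x\in\fg$, let $x_i$ be the top left $i\times i$ corner of $x$. The Kostant-Wallach map $\Phi$ records the adjoint invariants of $x_1,\dots,x_n$. It is the moment map of the complex Gelfand-Zeitlin system. We write $\fg_c=\Phi^{-1}(c)$, and we let $2d$ be the dimension of a regular adjoint orbit.

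For $\fgl(n)$, Kostant and Wallach integrated the system to an action of a group $A\simeq\C^d$ and proved that a generic fibre is isomorphic to $(\C^\times)^d$ \cite{KW}. Colarusso found all $d$-dimensional $A$-orbits in all fibres \cite{Col}. Their union is the strongly regular set, which Colarusso and Evens studied further in \cite{CE1} and, for $\fso(n)$, in \cite{CE2}. However, this set can miss most of a singular fibre. The nilfibre $\fso(n)_0$ has no strongly regular points at all if $n\geq4$ \cite[Proposition 5.14]{CE2}. The principal result on entire fibres is Ovsienko's theorem that $\fgl(n)_0$ is a complete intersection \cite{Ov}.

The purpose of this paper is to compute the cohomology of the entire fibres. Cohomology always has rational coefficients. For an adjoint orbit $O$, put $d_O=\frac12\dim O$. Let $\IC_O$ be the intersection complex of $\overline O$, normalized to be $\Q$ in degree $0$ on $O$. In section \ref{s:purity}, we prove the following theorem.

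\begin{thm}\label{thm:pure}
Let $\fg=\fgl(n)$ or $\fso(n)$. For every $c$ and $j$, the mixed Hodge structure $H^j_c(\fg_c)$ is pure of type $(j-d,j-d)$. For every adjoint orbit $O$, the group $H^j_c(\fg_c\cap\overline O,\IC_O)$ is pure of type $(j-d_O,j-d_O)$.
\end{thm}

Thus the fibres are \emph{minimally pure} in the sense of Dimca and Lehrer \cite{DL}, as are complements of hyperplane arrangements. If $O$ is semisimple, the second statement concerns the cohomology with constant coefficients of the fibres of the system on $O$. (The system is completely integrable on every orbit by \cite{PY}.)

To state the Betti numbers, we introduce variables $z_1,\dots,z_n$ and put
$$
X_i=z_i/z_{i+1}\quad(i<n),\qquad X_n=z_n,\qquad X^m=X_1^{m_1}\cdots X_n^{m_n}.
$$
We expand rational functions in the $X_i$, and $[X^m]$ denotes the coefficient of $X^m$. Define
$$
D(u)=\prod_{i<j}\frac{1+uz_i/z_j}{1-z_i/z_j},\qquad
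\mathcal G(u)=D(u)\prod_{i=1}^n\frac1{1-z_i}.
$$
For $\ep\in\{\pm1\}^n$, put $k_i=\ep_1+\dots+\ep_i$ and
\begin{equation}\label{eq:C}
C_\ep(u)=\prod_{i=1}^nX_i^{k_i^2/2}
\prod_{\substack{i<j\\ \ep_i=\ep_j}}\Big(1+u\frac{z_i}{z_j}\Big)
\prod_{\substack{i<j\\ \ep_i\neq\ep_j}}\frac1{1-z_i/z_j}
\prod_{\ep_i=1}\frac1{1-z_i}.
\end{equation}
Let $\mathcal H(u)$ be the sum of the $C_\ep(u)$ over all $\ep$ with $k_n\in\{0,1\}$.

The point $c$ determines the characteristic polynomial $p_i(t)$ of $x_i$ for $x\in\fg_c$. Let $m_i(a)$ be the multiplicity of $a\in\C$ as a root of $p_i$, and let $m(a)=(m_1(a),\dots,m_n(a))$. Put
$$
\beta_c(u)=\sum_k\dim H_c^{2d-k}(\fg_c)\,u^k.
$$
The next two theorems are proved in sections \ref{s:count} and \ref{s:betti}.

\begin{thm}\label{thm:betti}
If $\fg=\fgl(n)$, then
$$
\beta_c(u)=\prod_{a\in\C}[X^{m(a)}]\,\mathcal G(u).
$$
If $\fg=\fso(n)$, and $h$ is the number of even $i\in\{1,\dots,n\}$ with $p_i(0)\neq0$, then
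$$
\beta_c(u)=2^{-h}\,[X^{m(0)/2}]\,\mathcal H(u)\cdot\prod_{a\in\C^\times/\pm1}[X^{m(a)}]\,\mathcal G(u).
$$
\end{thm}

\begin{thm}\label{thm:orbit}
Let $O\subset\fgl(n)$ be an orbit with characteristic polynomial $p_n$, and let $\lambda(a)$ be the partition formed by the sizes of its Jordan blocks of eigenvalue $a$. Then
$$
\sum_k\dim H_c^{2d_O-k}(\fg_c\cap\overline O,\IC_O)\,u^k
=\prod_{a\in\C}[X^{m(a)}]\,s_{\lambda(a)}(z)D(u),
$$
where $s_\lambda$ is the Schur polynomial.
\end{thm}

Theorem \ref{thm:pure} is a consequence of Theorem \ref{thm:general}, which makes no reference to Lie algebras. For an affine morphism of smooth varieties with $d$-dimensional fibres, it says that all fibres are minimally pure as soon as the general fibre over each subvariety of codimension $\delta$ carries a free action of a torus of dimension at least $d-\delta$. For $\Phi$, these tori come from the centralizers used in \cite{Col}. Purity then reduces Theorems \ref{thm:betti} and \ref{thm:orbit} to counting points over finite fields. We turn these counts into integrals over local fields. The eigenvalue $0$ in $\fso(n)$ leads to an integral over skew-Hermitian matrices for a ramified quadratic extension, which we evaluate in Theorem \ref{thm:local}.

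\begin{rem}
The hypothesis on tori is modelled on the $\delta$-regularity in Ng\^o's support theorem \cite{Ng}. That theorem, like its recent form for Lagrangian fibrations \cite{dCKS}, concerns proper maps. The map $\Phi$ is not proper, and we use Artin vanishing in place of the decomposition theorem. The fibres of the Gelfand-Zeitlin systems of compact groups, whose topology is described in \cite{CKO} and \cite{CL}, are different spaces from ours.

The series $D$ is the Gindikin-Karpelevich product. Its appearance is suggested by the relation of $\Phi$ to rational maps into flag varieties \cite{BP}, together with the point counts for such maps in \cite{BFK}. Corners of random matrices over local fields are studied in \cite{VP}, and in the alternating and unramified Hermitian cases in \cite{SVP}. Our reduction to $2\times2$ matrices in section \ref{s:ramified} follows Hironaka's method for the functional equations of spherical functions \cite{Hi}.
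\end{rem}

\section{The Kostant-Wallach map}\label{s:KW}

Varieties are reduced and may be reducible. Let $\fg_i=\fgl(i)$ or $\fso(i)$, and let $G_i=GL(i)$ or $SO(i)$, embedded in the top left corner. Let $r_i$ be the rank of $G_i$. Then $\Phi$ maps $\fg$ to the affine space $\fc=\prod_{i\le n}\fg_i/\!/G_i$, and
$$
d=r_1+\dots+r_{n-1},\qquad\dim\fc=d+r_n,\qquad\dim\fg=\dim\fc+d.
$$
For $\fgl(n)$, a point $c$ is the same as the sequence $(p_1,\dots,p_n)$. For $\fso(n)$, it also records the Pfaffians of the even corners.

Let $\mathcal B_i$ be the flag variety of $G_i$, and let
$$
\pi:\widetilde\fg=\{(x,\mathfrak b)\in\fg\times\mathcal B_n\mid x\in\mathfrak b\}\to\fg
$$
be the Grothendieck-Springer map. Put $\widetilde\fg_c=\pi^{-1}(\fg_c)$. The fibre of $\pi$ over a point of an orbit $O$ has dimension $d-d_O$.

We need two geometric facts. The first is a dimension bound. Its proof uses a standard isotropy argument for spherical subgroups (cf.\ \cite{CG}, \cite{Li}).

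\begin{lem}\label{l:dim}
For every $c$, we have $\dim\fg_c\leq\dim\widetilde\fg_c\leq d$.
\end{lem}

\begin{proof}
The locus in $\widetilde\fg$ where the fibre of $\Phi\circ\pi$ has dimension greater than $d$ is closed and stable under scaling of $x$. It therefore suffices to take $c=0$.

A Borel subgroup of $G_{i-1}$ has finitely many orbits on $\mathcal B_i$ (see \cite{CE2}). Hence the union of the conormal bundles to the $G_{i-1}$-orbits in $\mathcal B_i\times\mathcal B_{i-1}$ is isotropic. Its image under the product of the Springer resolutions consists of the pairs $(y,-y_{i-1})$ with $y\in\fg_i$ and $y_{i-1}$ both nilpotent. On the preimage of a nilpotent orbit, the symplectic form of $T^*\mathcal B_i$ is the pullback of the Kirillov-Kostant form.

Now let $Y$ be an irreducible component of $\fg_0\cap O$. On a smooth dense open subset of $Y$, each $x_i$ lies in a fixed nilpotent orbit $O_i$. By the previous paragraph and generic smoothness, the Kirillov-Kostant forms of $O_i$ and $O_{i-1}$ have the same pullback to this subset. As $O_1$ is a point, $Y$ is isotropic in $O_n=O$. So $\dim Y\leq d_O$ and $\dim\pi^{-1}(Y)\leq d$. There are finitely many nilpotent orbits $O$, and the lemma follows.
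\end{proof}

The second fact is that a part of the action in \cite{Col} is free on the whole fibre. Let $E(c)$ be the set of pairs $(i,a)$ with $i<n$, $p_i(a)=0$ and $p_{i+1}(a)\neq0$. For $\fso(n)$, we discard $a=0$ and keep one element of each pair $\pm a$. Put $T_c=(\C^\times)^{E(c)}$.

\begin{prop}\label{p:torus}
Both $\fg_c$ and $\widetilde\fg_c$ are total spaces of principal $T_c$-bundles. Every irreducible locally closed subvariety $Z\subset\fc$ contains a point $c$ with $\dim T_c\geq d-\codim Z$.
\end{prop}

\begin{proof}
For $x\in\fg_c$, let $e_{i,a}(x)$ be the projector onto the generalized $a$-eigenspace of $x_i$. It is a polynomial in $x_i$ with coefficients depending only on $c$. For $s\in T_c$, define $g_i(s,x)\in G_i$ as follows. For $(i,a)\in E(c)$, it acts by $s_{i,a}$ on the image of $e_{i,a}(x)$, and in the orthogonal case by $s_{i,a}^{-1}$ on the image of $e_{i,-a}(x)$. It acts trivially on the other generalized eigenspaces. Put
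$$
g(s,x)=g_1(s,x)\cdots g_{n-1}(s,x),\qquad s\cdot x=\Ad(g(s,x))x.
$$
Since $g_j$ centralizes $x_j$, we have $(s\cdot x)_i=\Ad(g_1\cdots g_{i-1})x_i$. This shows that $s\cdot x\in\fg_c$ and that $g(s's,x)=g(s',s\cdot x)g(s,x)$. Thus $T_c$ acts on $\fg_c$. The action lifts to $\widetilde\fg_c$ if we also conjugate $\mathfrak b$ by $g(s,x)$.

Suppose that $s\neq1$ fixes $x$, and let $i$ be minimal such that some $s_{i,a}\neq1$. Then $g_i(s,x)$ centralizes $x_{i+1}$. It therefore fixes the vector $y\in\C^i$ formed by the first $i$ entries of the last column of $x_{i+1}$, so $e_{i,a}(x)y=0$. If $w$ is a left eigenvector of $x_i$ with eigenvalue $a$, then $wy=0$, and $(w,0)$ is a left eigenvector of $x_{i+1}$ with eigenvalue $a$. This contradicts $(i,a)\in E(c)$, so the action is free.

A free torus action on an affine variety is a Zariski locally trivial principal bundle. Pulling back local trivializations by $\pi$ gives the assertion for $\widetilde\fg_c$.

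Finally, at a general point $c\in Z$ the polynomial $p_1\cdots p_n$ has at least $\dim Z$ distinct roots. (For $\fso(n)$, we count non-zero roots up to sign.) At most $r_n$ of these are roots of $p_n$. Each of the others gives an element $(i,a)$ of $E(c)$, with $i$ the last index such that $p_i(a)=0$. Hence $|E(c)|\geq\dim Z-r_n=d-\codim Z$.
\end{proof}

\section{Purity of the fibres}\label{s:purity}

\subsection{Overview}
We use mixed Hodge modules \cite{Sa}, and all functors are derived. We recall the following bounds from \cite[8.2.4]{De}. The weights of $H^j(Y)$ are at most $2j$ for any variety $Y$, and at most $j$ if $Y$ is complete. If $\dim F\leq d$, then every Hodge type $(p,q)$ in $H^j_c(F)$ has $p,q\geq j-d$. (For this last bound, apply the cited theorem to a compactification of $F$ and to its boundary.) Consequently, $H_c^j(F)$ is of type $(j-d,j-d)$ if and only if its weights are at most $2(j-d)$.

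\begin{thm}\label{thm:general}
Let $f:Y\to B$ be a morphism of complex varieties, with $B$ smooth and irreducible and with all fibres $F_b$ of dimension at most $d$. Suppose that:
\begin{enumerate}
\item[(a)] the complex $f_!\Q[\dim B+d]$ lies in perverse degrees $\geq0$;
\item[(b)] every irreducible locally closed $Z\subset B$ contains a point $b$ such that $F_b$ is the total space of a principal bundle under a torus of dimension at least $d-\codim Z$.
\end{enumerate}
Then $H^j_c(F_b)$ is of type $(j-d,j-d)$ for all $b\in B$ and all $j$.
\end{thm}

By Artin vanishing, $f_!$ is left exact for the perverse $t$-structure if $f$ is affine \cite[4.1.2]{BBD}. So (a) holds if $f$ is affine and $Y$ is smooth of dimension $\dim B+d$.

The proof is an induction over strata of $B$. Condition (a) bounds the weights in low degrees in terms of the nearby fibres. Condition (b) then extends this bound to all degrees.

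\subsection{Two lemmas on weights}

\begin{lem}\label{l:gysin}
Let $F\to F'$ be a principal bundle under a torus of dimension $r$. Put $V^m=H_c^{m+d}(F)$ and $U^m=H_c^{m+d-r}(F')$, and let $N\leq\infty$. Then $V^m$ has weights $\leq2m$ for all $m<N$ if and only if $U^m$ has weights $\leq2m$ for all $m<N$.
\end{lem}

\begin{proof}
We may assume $r=1$. The Gysin sequence reads
$$
U^{m-2}(-1)\to U^m\to V^m\to U^{m-1}(-1).
$$
The last three terms give one implication. The first three give the other, by ascending induction on $m$.
\end{proof}

\begin{lem}\label{l:link}
Let $S$ be a variety, let $s\in S$, and let $\jmath:S\setminus\{s\}\to S$ be the inclusion. Let $K=f_!\Q[d]$ for a morphism $f$ with target $S\setminus\{s\}$. Suppose that $H^m(K_b)$ is of type $(m,m)$ for all $m$ and all $b\neq s$. Then $H^m((\jmath_*K)_s)$ has weights at most $2m$ for all $m$.
\end{lem}

\begin{proof}
We may compactify $S$ and extend $K$ by zero. The conclusion is stable under extensions and direct summands, and under $K\mapsto K(-e)[-e]$.

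After stratifying, $K$ is an iterated extension of complexes $\iota_!L(-e)[-e]$. Here $\iota:V\to S\setminus\{s\}$ is the inclusion of a smooth stratum, and $L$ is a polarizable variation of Hodge structure of type $(0,0)$. Integral cohomology provides a lattice in $L$, so $L$ has finite monodromy. Thus $L$ is a summand of $\rho_*\Q$ for a finite \'etale cover $\rho:V'\to V$, possibly disconnected.

Let $\overline\rho:Y\to S$ be the normalization of $\overline V$ in $V'$, and put $Y'=Y\setminus V'$. On $S\setminus\{s\}$, there is a distinguished triangle
$$
\iota_!\rho_*\Q\to\overline\rho_*\Q_Y\to\overline\rho_*\Q_{Y'}\to.
$$
Since $\overline\rho$ is finite, it now suffices to show that $H^a$ of the link of a point $y$ in a complete variety $Y$ has weights at most $2a$. For $a=0$, this group is of type $(0,0)$. For $a\geq1$, it is the middle term of the exact sequence
$$
H^a(Y\setminus\{y\})\to H^{a+1}_{\{y\}}(Y)\to H^{a+1}(Y).
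$$
The outer terms have weights at most $2a$ and $a+1\leq2a$, respectively.
\end{proof}

\subsection{Proofs of the purity theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $K=f_!\Q[d]$, so that $H^m(K_b)=H_c^{m+d}(F_b)$. Choose an algebraic Whitney stratification of $B$ with connected strata, on which the cohomology sheaves of $K$ are variations of mixed Hodge structure. The conclusion holds either at every point of a given stratum or at none.

Suppose that it fails, and let $Z$ be a stratum of largest dimension on which it fails. Put $\delta=\codim Z$. By (b), there are $b\in Z$ and a principal bundle $F_b\to F'$ under a torus of dimension $r\geq d-\delta$.

Choose a smooth locally closed subvariety $S$ of dimension $\delta$ that meets $Z$ transversally at $b$. After shrinking, $S$ is transversal to all strata, and $S\setminus\{b\}$ meets only strata of dimension greater than $\dim Z$. By (a) and transversality, $K|_S[\delta]$ lies in perverse degrees $\geq0$. The costalk of $K|_S$ at $b$ therefore lies in degrees $\geq\delta$. Hence
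$$
H^m(K_b)\longrightarrow H^m\big((\jmath_*(K|_{S\setminus\{b\}}))_b\big)
$$
is injective for $m<\delta$. By the choice of $Z$, Lemma \ref{l:link} applies. So $H_c^{m+d}(F_b)$ has weights at most $2m$ for $m<\delta$.

By Lemma \ref{l:gysin}, $U^m=H_c^{m+d-r}(F')$ has weights at most $2m$ for $m<\delta$. Since $\dim F'\leq d-r$, the group $U^m$ vanishes for $m>d-r$ and has weight $2m$ for $m=d-r$. As $d-r\leq\delta$, the bound holds for all $m$. A second application of Lemma \ref{l:gysin} shows that $H_c^{m+d}(F_b)$ has weights at most $2m$ for all $m$. This contradicts the choice of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
We apply Theorem \ref{thm:general} to $\Phi$ and to $\Phi\circ\pi$. The dimension bound and condition (b) are Lemma \ref{l:dim} and Proposition \ref{p:torus}. The map $\pi$ is proper and small, so $\pi_*\Q[\dim\fg]$ is perverse. Since $\Phi$ is affine, (a) holds for both maps. This proves the first assertion, and its analogue for $\widetilde\fg_c$.

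For the second, we may assume that $O$ lies in the fibre of $\fg\to\fg/\!/G_n$ determined by $c$. Put $e=d-d_O$. By Springer theory \cite{BM} and the Jordan decomposition, the restriction of $\pi_*\Q$ to this fibre has $\IC_O(-e)[-2e]$ as a direct summand. So $H^j_c(\fg_c\cap\overline O,\IC_O)$ is a summand of $H_c^{j+2e}(\widetilde\fg_c)(e)$, which is of type $(j-d_O,j-d_O)$.
\end{proof}

\subsection{Coulomb branches}
We give one further application, which is not used later. Let $G$ be a connected reductive group of rank $d$, with Cartan subalgebra $\mathfrak t$ and Weyl group $W$, and let $N$ be a finite-dimensional representation. The Coulomb branch of \cite{BFN} is an irreducible affine variety $\mathcal M(G,N)$ of dimension $2d$, with a flat integrable system $\mathcal M(G,N)\to\mathfrak t/W$.

\begin{cor}
Suppose that the preimage in $\mathcal M(G,N)$ of an open set $B\subset\mathfrak t/W$ is a smooth variety. Then for every fibre $F$ over $B$, the group $H^j_c(F)$ is of type $(j-d,j-d)$.
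\end{cor}

\begin{proof}
For an affine fibre, an action with finite stabilizers suffices in (b). Indeed, we can divide by a finite subgroup of the torus containing all stabilizers. This makes the action of the quotient torus free and does not change the cohomology.

Let $\xi\in\mathfrak t$ have centralizer $L$, and let $N^\xi$ be its kernel in $N$. By localization \cite[\S5]{BFN}, the fibres of $\mathcal M(G,N)$ and $\mathcal M(L,N^\xi)$ over $\xi$ are isomorphic. Let $S_\xi$ be the largest central torus of $L$ acting trivially on $N^\xi$. The ring $\C[\mathcal M(L,N^\xi)]$ is graded by $\pi_1(L)$, with the integrable system in degree $0$. Translation by a cocharacter $\lambda$ of $S_\xi$ gives a unit of degree $\lambda$, and these cocharacters inject into $\pi_1(L)$. Hence a torus of dimension $\dim S_\xi$ acts on the fibre with finite stabilizers.

Only finitely many tori $S_\xi$ occur, and $\xi\in\operatorname{Lie}S_\xi$. So every $Z\subset B$ contains the image of a point $\xi$ with $\dim S_\xi\geq\dim Z=d-\codim Z$.
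\end{proof}

\section{Counting points in $\fg_c$}\label{s:count}

In this section, $k=\mathbb F_q$ with $q\equiv1\pmod4$, and $\tau=q^{-1}$. We fix monic polynomials $p_i\in k[t]$ of degree $i$ whose roots lie in a finite set $S\subset k$ containing $0$, and we put $p_0=1$. In the orthogonal case, we assume $S=-S$ and $p_i(-t)=(-1)^ip_i(t)$.

\subsection{Reduction to local integrals}
Let $\fo_S=\prod_{a\in S}k[[t-a]]$. For $\fgl(n)$, let $\Lambda_i$ be the set of $i\times i$ matrices over $\fo_S$. We call $M$ and $gMg'$ equivalent for $g,g'\in GL(i,\fo_S)$, and we put
$$
\mathcal N=\fo_S^\times,\qquad\nu=(1-\tau)^{|S|}.
$$
For $\fso(n)$, the substitution $t\mapsto-t$ gives an involution $v\mapsto\bar v$ of $\fo_S$. Write $M^*=\bar M^T$, and let $\Lambda_i$ consist of the $i\times i$ matrices with $M^*=-M$. We call $M$ and $gMg^*$ equivalent for $g\in GL(i,\fo_S)$, and we put
$$
\mathcal N=\{v\bar v\mid v\in\fo_S^\times\},\qquad\nu=\tfrac12(1-\tau)^{(|S|+1)/2}.
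$$
In both cases, $t-x\in\Lambda_i$ for $x\in\fg_i(k)$. We give $\Lambda_i$ its Haar probability measure.

\begin{prop}\label{p:global}
If $\mathcal C\subset\Lambda_n$ is a union of equivalence classes, then
\begin{multline*}
\#\{x\in\fg(k)\mid t-x\in\mathcal C,\ \det(t-x_i)=p_i\text{ for all }i\}\\
=q^{\dim\fg}\,\nu^{-n}\Prob\{M\in\mathcal C,\ \det M_i\in p_i\mathcal N\text{ for all }i\}.
\end{multline*}
\end{prop}

\begin{proof}
Let $0\leq i<n$. Fix $x_i$ with characteristic polynomial $p_i$, and put $M_i=t-x_i$. Fix an equivalence class $\mathcal D\subset\Lambda_{i+1}$ with determinants in $p_{i+1}\mathcal N$. We claim that the number of extensions $x_{i+1}$ with characteristic polynomial $p_{i+1}$ and with $t-x_{i+1}\in\mathcal D$ is
\begin{equation}\label{eq:step}
q^{\dim\fg_{i+1}-\dim\fg_i}\,\nu^{-1}\Prob(M_{i+1}\in\mathcal D\mid M_i).
\end{equation}
This conditional probability depends only on the equivalence class of $M_i$. The proposition therefore follows by multiplying over $i$ and summing over sequences of classes.

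To prove the claim, write
$$
M_{i+1}=\begin{bmatrix}M_i&y\\ w&e\end{bmatrix},\qquad
\sigma=e-wM_i^{-1}y=\frac{\det M_{i+1}}{\det M_i},
$$
where $w=-y^*$ in the orthogonal case. By elementary operations, the class of $M_{i+1}$ depends only on $\sigma$, on $y$ modulo the columns of $M_i$, and on $w$ modulo the rows of $M_i$. Since $S$ contains the roots of $p_i$, the constant vectors $k^i$ represent both quotients bijectively. So there are $q^{2i}$ classes of pairs $(y,w)$ for $\fgl(n)$, and $q^i$ for $\fso(n)$.

Let $N(\sigma)$ be the number of these classes for which $e=\sigma+wM_i^{-1}y$ lies in $\Lambda_1$ and the resulting matrix lies in $\mathcal D$. Put $\sigma_0=p_{i+1}/p_i$. The function $N$ vanishes outside $\sigma_0\mathcal N$. It is constant on $\sigma_0\mathcal N$, as we see by rescaling the last row (and the last column in the orthogonal case). Given $(y,w)$, the element $\sigma$ is uniformly distributed in a coset of $\Lambda_1$. Normalize volume by $\vol\Lambda_1=1$. The probability in (\ref{eq:step}) is then $N(\sigma_0)\vol(\sigma_0\mathcal N)$ divided by $q^{2i}$ or $q^i$, respectively.

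The rational function $\sigma_0/t$ has degree $0$, and its zeros and poles lie in $S$. Hence $\vol(\sigma_0\mathcal N)=\vol(t\mathcal N)$, which is $\tau\nu$ for $\fgl(n)$ and $\nu$ for $\fso(n)$. In both cases, (\ref{eq:step}) equals $N(\sigma_0)$.

Finally, let $y$ and $w$ be constant. Then $e=\sigma_0+wM_i^{-1}y$ is a rational function whose finite poles lie in $S$, and $e=t+O(1)$ at infinity. In the orthogonal case it is odd. So $e\in\Lambda_1$ exactly when $M_{i+1}=t-x_{i+1}$ for some $x_{i+1}\in\fg_{i+1}(k)$. The characteristic polynomial of $x_{i+1}$ is then $\sigma_0p_i=p_{i+1}$, which proves the claim.
\end{proof}

The probability in Proposition \ref{p:global} factors over the points of $S$, or of $S/\pm1$, whenever $\mathcal C$ does. In the orthogonal case, the component of $M$ at $a\neq0$ is arbitrary and determines the component at $-a$. Such a pair therefore contributes the same factor as one eigenvalue in $\fgl(n)$.

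\subsection{The integral for $\fgl(n)$}
Let $\fo=k[[t]]$ and $K=GL(n,\fo)$. For a partition $\mu$ with at most $n$ parts, let $P_\mu(z;\tau)$ be the Hall-Littlewood polynomial and put $\mathsf n(\mu)=\sum(i-1)\mu_i$. Let
$$
\varphi(M)=\prod_i(qX_i)^{\val\det M_i},
$$
and let $dM$ be the Haar probability measure on $n\times n$ matrices over $\fo$.

\begin{lem}\label{l:GK}
We have
$$
(1-\tau)^{-n}\int_{Kt^\mu K}\varphi(M)\,dM=\tau^{\mathsf n(\mu)}P_\mu(z;\tau)D(-\tau).
$$
The sum of these integrals over $\mu$ is $\mathcal G(-\tau)$.
\end{lem}

\begin{proof}
The case $\mu=0$ is the Gindikin-Karpelevich formula (see \cite{La}, \cite{BFK}). In general, write $Kt^\mu K=\bigsqcup gK$ with $g$ lower triangular. Then $\varphi(gM)=\varphi(g)\varphi(M)$, and left multiplication by $g$ scales $dM$ by $\tau^{n|\mu|}$. So the integral is the one for $\mu=0$ multiplied by
$$
\sum_g\prod_i(\tau^{i-1}z_i)^{\val g_{ii}}=\tau^{\mathsf n(\mu)}P_\mu(z;\tau).
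$$
This equality is Macdonald's formula for the Satake transform \cite[V.3.3]{Mac}. Taking all $\mu$ together, there are $\prod q^{(i-1)\gamma_i}$ cosets with $\val g_{ii}=\gamma_i$. The sum over $\mu$ of the displayed expression is therefore $\prod(1-z_i)^{-1}$.
\end{proof}

\subsection{The integral at the eigenvalue $0$ of $\fso(n)$}\label{s:ramified}
Now let $M$ be a Haar random $n\times n$ matrix over $\fo$ with $M^*=-M$. Put
$$
m_i=\val\det M_i,\qquad\sigma_i=\det M_i/\det M_{i-1}.
$$
Almost surely, $\sigma_i$ is a non-zero odd Laurent series, and $m_i\equiv i\pmod2$. For a non-zero Laurent series $f$, let $\eta(f)=\pm1$ be the quadratic character of its lowest coefficient. The norms $v\bar v$ of units are exactly the even units with $\eta=1$.

Given $\ep\in\{\pm1\}^n$, define $e_i\in\mathbb Z/2$ by $(-1)^{e_i}=(-1)^{n-i}\ep_i$, and set
$$
Z_\ep=(1-\tau)^{-n}\int\prod_{i=1}^n\eta(\sigma_i)^{e_i}\,q^{\lfloor m_i/2\rfloor}X_i^{m_i/2}\,dM.
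$$

\begin{thm}\label{thm:local}
We have $Z_\ep=C_\ep(-\tau)$ if $k_n\in\{0,1\}$, and $Z_\ep=0$ otherwise.
\end{thm}

We begin with $2\times2$ matrices. Let $Q=-Q^*$ be an invertible $2\times2$ matrix over $k((t))$. Put $2\ell=\val\det Q$ and $\theta=\eta(\det Q)$. For $e\in\mathbb Z/2$, define
$$
J_e(X)=\int_{GL(2,\fo)}\eta(\sigma)^e(qX)^{(\val\sigma-\ell)/2}\,dg,\qquad\sigma=(gQg^*)_{11},
$$
where $dg$ has total mass $1$.

\begin{lem}\label{l:rankone}
There are Laurent polynomials $L_0,L_1$ in $X^{1/2}$ with
$$
J_0=\frac{X^{1/2}}{1-X}\,L_0,\qquad J_1=X^{-1/2}(1-\tau X)\,L_1.
$$
They satisfy $L_0(X^{-1})=\theta L_0(X)$ and $L_1(X^{-1})=L_1(X)$.
\end{lem}

\begin{proof}
Multiplying $Q$ by an element of $k((t^2))^\times$ preserves $\theta$ and $J_0$, and changes $J_1$ at most by a sign. By the classification of Hermitian lattices \cite{Ja}, we may therefore assume that
$$
Q=\begin{bmatrix}0&1\\-1&0\end{bmatrix}\quad\text{or}\quad
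Q=\begin{bmatrix}t&0\\0&\alpha t^{2r+1}\end{bmatrix}\quad(\alpha\in k^\times,\ r\geq0).
$$
The first row $(v,w)$ of $g$ is a uniformly distributed primitive vector.

In the first case, $\theta=1$ and $\sigma=v\bar w-w\bar v$ is uniform in $tk[[t^2]]$. Thus $J_0=(1-\tau)(qX)^{1/2}/(1-X)$ and $J_1=0$, as required.

In the second case, $\theta=\eta(\alpha)$, $\ell=r+1$ and $\sigma=t(v\bar v+\alpha t^{2r}w\bar w)$. We claim that
\begin{equation}\label{eq:J}
\begin{aligned}
(1+\tau)(qX)^{r/2}J_0&=\frac{1-\tau X+\theta(X^{r+1}-\tau X^r)}{1-X},\\
(1+\tau)(qX)^{r/2}J_1&=(1-\tau X)\frac{1-X^r}{1-X}.
\end{aligned}
\end{equation}
These formulas have the required symmetries.

Suppose $r\geq1$. The probability that $\val v=j$ is $1/(1+\tau)$ for $j=0$ and $(1-\tau)\tau^j/(1+\tau)$ for $j\geq1$. If $j<r$, then $\val\sigma=2j+1$ and $\eta(\sigma)=1$. These values of $j$ contribute
$$
1+(1-\tau)(X+\dots+X^{r-1})
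$$
to both left sides of (\ref{eq:J}).

With probability $\tau^r/(1+\tau)$, we have $v/w=t^ry$ with $y$ uniform in $\fo$. Then $\sigma=t^{2r+1}w\bar w\,f$, where $f=\alpha+(-1)^ry\bar y$. The residue of $f$ vanishes for $1+\theta$ residues of $y$, and for each of them $f$ is uniform in $t^2k[[t^2]]$. The sum of $\eta(f)$ over the other residues of $y$ is $-1$. The remaining contributions to (\ref{eq:J}) are therefore
$$
X^r\Big(1-(1+\theta)\tau+\frac{(1+\theta)(1-\tau)X}{1-X}\Big)\qquad\text{and}\qquad-\tau X^r,
$$
respectively. Adding gives (\ref{eq:J}).

If $r=0$, then $v^2+\alpha w^2$ vanishes at $1+\theta$ of the $q+1$ points of $\mathbb P^1(k)$, and its quadratic character sums to $0$ over the others. As above, we get $J_1=0$ and
$$
(q+1)J_0=q-\theta+(1+\theta)(q-1)X/(1-X).
$$
This is again (\ref{eq:J}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $C_\ep=C_\ep(-\tau)$, and let $W_\ep=Z_\ep/C_\ep$. Since $m_i\equiv k_i^2\pmod2$, this is a Laurent monomial times a power series in the $X_i$, with integer exponents. We also regard it as a formal sum of Laurent monomials in the $z_i$. The proof has three steps.

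\emph{Step 1: symmetry.} Let $s_i$ exchange $z_i$ and $z_{i+1}$, and also $\ep_i$ and $\ep_{i+1}$. We claim that, coefficient by coefficient,
\begin{equation}\label{eq:sym}
s_i(W_\ep)=W_{s_i\ep}.
\end{equation}
The map $s_i$ inverts $X_i$ and multiplies $X_{i\pm1}$ by $X_i$. It acts on the ring $\mathcal R_i$ of power series in the $X_j^{1/2}$, $j\neq i$, with coefficients in $\C[X_i^{\pm1/2}]$ and with all monomials inverted.

Let $Q$ be the Schur complement of $M_{i-1}$ in $M_{i+1}$. Then $\sigma_i=Q_{11}$ and $\sigma_i\sigma_{i+1}=\det Q$. Let $g\in GL(2,\fo)$ act on the rows and columns $i,i+1$ of $M$. This preserves $dM$ and replaces $Q$ by $gQg^*$. It preserves $m_j$ and $\eta(\det M_j)$ for $j\neq i$. Averaging over $g$ gives
\begin{equation}\label{eq:avg}
Z_\ep=\sum\mathsf m\;\theta^{e_{i+1}}J_{e_i+e_{i+1}}(X_i).
\end{equation}
The sum is over the values of the $m_j$ with $j\neq i$ and over the equivalence classes of $Q$. Each $\mathsf m$ is a scalar multiple of the $s_i$-invariant monomial
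$$
X_i^{(m_{i-1}+m_{i+1})/4}\prod_{j\neq i}X_j^{m_j/2}\qquad(m_0=0),
$$
and the scalar does not depend on $\ep_i$ or $\ep_{i+1}$. For fixed $m_j$, only finitely many classes of $Q$ occur, since $\val\det Q$ is fixed and the entries of $Q$ have valuation at least $-m_{i-1}$.

On the other hand, (\ref{eq:C}) gives $C_\ep=\mathsf m'\,C'_\ep\,\gamma_\ep$, where
$$
\gamma_\ep=\begin{cases}
X_i^{\ep_ik_{i-1}}\,X_i^{1/2}/(1-X_i)&\text{if }\ep_i\neq\ep_{i+1},\\
X_i^{-1/2}(1-\tau X_i)&\text{if }\ep_i=\ep_{i+1},
\end{cases}
$$
and $k_0=0$. Here $\mathsf m'$ is an $s_i$-invariant monomial that is the same for $\ep$ and $s_i\ep$. The series $C'_\ep$ is the product of the non-monomial factors other than that of the pair $(i,i+1)$. It is a unit of $\mathcal R_i$, and $s_i(C'_\ep)=C'_{s_i\ep}$.

Note that $e_i+e_{i+1}=0$ exactly when $\ep_i\neq\ep_{i+1}$. In that case, a term of (\ref{eq:avg}) divided by $\gamma_\ep$ is
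$$
\mathsf m\,\theta^{e_{i+1}}X_i^{-\ep_ik_{i-1}}L_0(X_i).
$$
By Lemma \ref{l:rankone}, applying $s_i$ to this term has the same effect as changing both $\ep_i$ and $e_{i+1}$, that is, as replacing $\ep$ by $s_i\ep$. If $\ep_i=\ep_{i+1}$, the quotient is $\mathsf m L_1(X_i)$, which is $s_i$-invariant. So $W_\ep\in\mathcal R_i$, and (\ref{eq:sym}) holds.

\emph{Step 2: degree bounds.} The exponent of $z_1$ in a monomial equals that of $X_1$. Since $m_1\geq1=k_1^2$, all exponents of $z_1$ in $W_\ep$ are non-negative. By (\ref{eq:sym}), the same holds for every $z_i$.

The exponent of $z_n$ in the integrand of $Z_\ep$ is $\frac12\val\sigma_n$. If we fix all entries of $M$ except the last diagonal one, then $\sigma_n$ is uniform in a coset of $tk[[t^2]]$. On a non-zero coset, $\val\sigma_n\leq-1$. The zero coset contributes a multiple of $z_n^{1/2}/(1-z_n)$ if $\ep_n=1$, and contributes $0$ if $\ep_n=-1$. Hence the exponents of $z_n$ in $(1-z_n)^{(1+\ep_n)/2}Z_\ep$ are at most $\ep_n/2$.

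The monomial in (\ref{eq:C}) has $z_n$-exponent $(k_n^2-k_{n-1}^2)/2=\ep_nk_n-\frac12$. The factors involving $z_i/z_n$, and their inverses, have non-positive $z_n$-exponents. Using (\ref{eq:sym}) again, we obtain for every $i$
$$
\deg_{z_i}W_\ep\leq\begin{cases}1-k_n&\text{if }\ep_i=1,\\ k_n&\text{if }\ep_i=-1.\end{cases}
$$
It follows that $W_\ep=0$ unless $k_n\in\{0,1\}$. If $k_n\in\{0,1\}$, then $W_\ep$ does not involve the variables of one sign. It is a symmetric polynomial in the $\lfloor n/2\rfloor$ variables of the other sign, of degree at most $1$ in each.

\emph{Step 3: evaluation.} By (\ref{eq:sym}), it remains to prove $W_\ep=1$ for the alternating sequence $\ep_i=(-1)^{n-i}$, for which all $e_i=0$. We use induction on $n$. The case $n=0$ is trivial, and for $n=1$ we have $Z_\ep=C_\ep=X_1^{1/2}/(1-X_1)$.

Let $n\geq2$ and set $X_2=0$. This restricts the integral to matrices whose $(1,2)$ entry is a unit. Then $M_2\in GL(2,\fo)$, and its Schur complement in $M$ is Haar distributed and independent of $M_2$. So $Z_\ep$ becomes $X_1^{1/2}/(1-X_1)$ times the corresponding integral of size $n-2$ in $z_3,\dots,z_n$. Since $k_2=0$, the series $C_\ep$ satisfies the same recursion. Hence $W_\ep(0,0,z_3,\dots,z_n)=1$. Exactly one of $z_1,z_2$ is among the $\lfloor n/2\rfloor$ variables of Step 2, so $W_\ep-1$ is a constant multiple of the product of these variables.

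To find the constant, set all $X_i=\tau$, where all our series converge. The integrand is then constant, and
$$
Z_\ep=(1-\tau)^{-n}\tau^{\lceil n/2\rceil/2}.
$$
In $C_\ep$, we have $z_i=\tau^{n-i+1}$, and the monomial equals $\tau^{\lceil n/2\rceil/2}$. The other factors have the form $1-\tau^l$ with $l\leq n$ odd. Each occurs $n-l+1$ times in the denominator. It occurs equally often in the numerator if $l\geq3$, and not at all if $l=1$. So $C_\ep=Z_\ep$ at this point, and the constant is $0$.
\end{proof}

\section{The Betti numbers of $\fg_c$}\label{s:betti}

\subsection{Arbitrary fibres}
We use Katz's theorem \cite{Ka}. Suppose that a complex variety $F$ has a model over a finitely generated ring $R\subset\C$. Suppose also that a fixed polynomial $E(q)$ gives its number of points for every homomorphism $R\to\mathbb F_q$. Then the Hodge-Deligne polynomial of $H_c^*(F)$ is $E(xy)$. If $H_c^j(F)$ has type $(j-d,j-d)$ for all $j$, it follows that
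\begin{equation}\label{eq:katz}
E(q)=q^d\sum_k\dim H_c^{2d-k}(F)\,(-q^{-1})^k.
\end{equation}

Given $c$, let $S$ consist of $0$ and the roots of the $p_i$. Let $R$ be generated by $1/2$, $\sqrt{-1}$, the elements of $S$, and the inverses of their non-zero differences. The hypotheses of section \ref{s:count} then hold for every $R\to\mathbb F_q$, and the multiplicities $m(a)$ are unchanged. The counts below are Laurent polynomials in $q$ with integer coefficients. They take integer values for arbitrarily large $q$, so they are polynomials.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
For $\fgl(n)$, we have $\sum_{i,a}m_i(a)=\dim\fc$. Proposition \ref{p:global} and Lemma \ref{l:GK} give
$$
\#\fg_c(\mathbb F_q)=q^d\prod_a[X^{m(a)}]\,\mathcal G(-\tau).
$$
The result follows from Theorem \ref{thm:pure} and (\ref{eq:katz}).

For $\fso(n)$, let $F$ be the variety of matrices whose corners have characteristic polynomials $p_1,\dots,p_n$. It is a disjoint union of $2^h$ fibres, distinguished by the signs of the non-zero Pfaffians. Conjugation by diagonal matrices with entries $\pm1$ permutes these fibres transitively.

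The lowest coefficient of $p_i$ is a product of factors $-a^2$, so $\eta(p_i)=1$. At $t=0$, the conditions $\det M_i\in p_i\mathcal N$ therefore say that $m_i=m_i(0)$ and $\eta(\sigma_i)=1$ for all $i$. The sum over $\ep$ of $\prod\eta(\sigma_i)^{e_i}$ is $2^n$ if all $\eta(\sigma_i)=1$, and is $0$ otherwise. This accounts for the factor $2^n$ in $\nu^{-n}$. Moreover,
$$
\lfloor m_i(0)/2\rfloor+\sum_{a\in\C^\times/\pm1}m_i(a)=r_i.
$$
Proposition \ref{p:global}, Lemma \ref{l:GK} and Theorem \ref{thm:local} now give
$$
\#F(\mathbb F_q)=q^d\,[X^{m(0)/2}]\,\mathcal H(-\tau)\cdot\prod_{a\in\C^\times/\pm1}[X^{m(a)}]\,\mathcal G(-\tau).
$$
We apply Theorem \ref{thm:pure} and (\ref{eq:katz}), and divide by $2^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $O'\subset\overline O$ be an orbit with Jordan types $\mu(a)$. For $x\in O'$, the elementary divisors of $t-x$ at $a$ are given by $\mu(a)$. By Proposition \ref{p:global} and Lemma \ref{l:GK},
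$$
\#(\fg_c\cap O')(\mathbb F_q)=q^d\prod_a[X^{m(a)}]\,\tau^{\mathsf n(\mu(a))}P_{\mu(a)}(z;\tau)D(-\tau).
$$
The cohomology sheaves of $\IC_O$ are constant on $O'$, since centralizers in $GL(n)$ are connected. They vanish in odd degrees and have type $(j,j)$ in degree $2j$, because this holds for the cohomology of Springer fibres. By Lusztig's theorem \cite{Lu}, for $x\in O'$ we have
$$
\sum_j\dim H^{2j}(\IC_O)_x\,q^j=\prod_aq^{\mathsf n(\mu(a))-\mathsf n(\lambda(a))}K_{\lambda(a),\mu(a)}(\tau),
$$
where the Kostka-Foulkes polynomials are defined by $s_\lambda=\sum_\mu K_{\lambda,\mu}(\tau)P_\mu$.

We multiply the last two displayed expressions and sum over $O'$. Since $d_O=d-\sum_a\mathsf n(\lambda(a))$, the result is
$$
q^{d_O}\prod_a[X^{m(a)}]\,s_{\lambda(a)}(z)D(-\tau).
$$
By additivity and Katz's theorem, this is the Hodge-Deligne polynomial of $H_c^*(\fg_c\cap\overline O,\IC_O)$, with $q=xy$. Theorem \ref{thm:pure} identifies its coefficients with the Betti numbers, as in (\ref{eq:katz}).
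\end{proof}

\begin{rem}\label{r:intervals}
The coefficient $[X^m]\mathcal G(u)$ has a combinatorial description. Consider the multisets of intervals in $\{1,\dots,n\}$ that cover each $i$ exactly $m_i$ times. Each multiset contributes $(1+u)^l$, where $l$ is the number of its distinct intervals that do not contain $n$.

If consecutive $p_i$ are coprime, only one-point intervals occur. For $\fgl(n)$, we then get $\beta_c(u)=(1+u)^{|E(c)|}$. This agrees with the theorem of \cite{Col} that such a fibre is isomorphic to the product of the centralizers of $x_1,\dots,x_{n-1}$.
\end{rem}

\subsection{The nilfibre}
For $c=0$, we have $m(0)=(1,2,\dots,n)$ and $h=0$. Theorem \ref{thm:betti} takes the following form.

\begin{cor}
For $\fgl(n)$, the polynomial $\beta_0(u)$ is the coefficient of $z_1\cdots z_n$ in $\mathcal G(u)$. For $\fso(n)$, it is the coefficient of $(z_1\cdots z_n)^{1/2}$ in $\mathcal H(u)$.
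\end{cor}

Since $\fg_0$ is a cone, $H_c^j(\fg_0)$ is the reduced cohomology in degree $j-1$ of its intersection with the unit sphere. The corollary thus also gives the Betti numbers of this compact space.

\begin{exam}
The first cases are as follows.
$$
\begin{array}{c|l||c|l}
\fg&\beta_0(u)&\fg&\beta_0(u)\\ \hline
\fgl(2)&2+u&\fso(3)&2+u\\
\fgl(3)&7+9u+3u^2&\fso(4)&3+2u\\
\fgl(4)&40+92u+75u^2+24u^3+2u^4&\fso(5)&10+14u+5u^2
\end{array}
$$
We can check the last entry by a direct count. Under $\fso(4)\simeq\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, the nilfibre $\fso(4)_0$ is the union of two planes and a quadric cone. It has $3q^2-2q$ points, of which $4q-3$ satisfy $x_4^2=0$. A column $y$ extends $x_4$ to an element of $\fso(5)_0$ if and only if $y^Ty=y^Tx_4^2y=0$. There are $q^3+q^2-q$ solutions if $x_4^2=0$, and $2q^2-q$ otherwise. The total is
$$
(4q-3)(q^3+q^2-q)+3(q-1)^2(2q^2-q)=10q^4-14q^3+5q^2,
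$$
in agreement with (\ref{eq:katz}).
\end{exam}

\begin{thebibliography}{dCKS}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BP]{BP} R. Bielawski and V. Pidstrygach, \emph{Gelfand-Zeitlin actions and rational maps}, Math. Z. 260 (2008).
\bibitem[BM]{BM} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
\bibitem[BFK]{BFK} A. Braverman, M. Finkelberg and D. Kazhdan, \emph{Affine Gindikin-Karpelevich formula via Uhlenbeck spaces}, arXiv:0912.5132.
\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).
\bibitem[CL]{CL} J. Carlson and J. Lane, \emph{The topology of Gelfand-Zeitlin fibers}, preprint (2021).
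\bibitem[CKO]{CKO} Y. Cho, Y. Kim and Y.-G. Oh, \emph{Lagrangian fibers of Gelfand-Cetlin systems}, Adv. Math. 372 (2020).
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[Col]{Col} M. Colarusso, \emph{The orbit structure of the Gelfand-Zeitlin group on $n\times n$ matrices}, arXiv:0811.1351.
\bibitem[CE1]{CE1} M. Colarusso and S. Evens, \emph{$K$-orbits on the flag variety and strongly regular nilpotent matrices}, arXiv:1105.1726.
\bibitem[CE2]{CE2} M. Colarusso and S. Evens, \emph{The complex orthogonal Gelfand-Zeitlin system}, arXiv:1808.04424.
\bibitem[dCKS]{dCKS} M. A. de Cataldo, Y.-J. Kim and C. Schnell, \emph{Meromorphic group actions and the support theorem for Lagrangian fibrations}, arXiv:2607.12312.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[DL]{DL} A. Dimca and G. Lehrer, \emph{Purity and equivariant weight polynomials}, in Algebraic groups and Lie groups, Cambridge Univ. Press, 1997.
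\bibitem[Hi]{Hi} Y. Hironaka, \emph{Spherical functions of hermitian and symmetric forms, III}, T\^ohoku Math. J. 40 (1988).
\bibitem[Ja]{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem[Ka]{Ka} N. Katz, appendix to T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).
\bibitem[KW]{KW} B. Kostant and N. Wallach, \emph{Gelfand-Zeitlin theory from the perspective of classical mechanics, I}, Progr. Math. 243, Birkh\"auser, 2006.
\bibitem[La]{La} R. Langlands, \emph{Euler products}, Yale Univ. Press, 1971.
\bibitem[Li]{Li} W.-W. Li, \emph{On the regularity of $D$-modules generated by relative characters}, arXiv:1905.08135.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
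\bibitem[Ng]{Ng} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Ov]{Ov} S. Ovsienko, \emph{Strongly nilpotent matrices and Gelfand-Zetlin modules}, Linear Algebra Appl. 365 (2003).
\bibitem[PY]{PY} D. Panyushev and O. Yakimova, \emph{Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties}, arXiv:1902.09221.
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[SVP]{SVP} J. Shen and R. Van Peski, \emph{Non-Archimedean GUE corners and Hecke modules}, arXiv:2412.05999.
\bibitem[VP]{VP} R. Van Peski, \emph{Limits and fluctuations of $p$-adic random matrix products}, arXiv:2011.09356.
\end{thebibliography}
\end{document}
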